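\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{{\bf r}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A direct proof of the affine isoperimetric inequalities on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dann, Paouris and Pivovarov proved invariance properties and two-sided
bounds for flag quermassintegrals and their duals. We give a short
proof of these results from classical tools. One coordinate formula
yields the invariance and both sharp inequalities. The reverse
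inequalities follow from the maximum principle, applied to the
logarithm of a Hessian determinant. The proof does not use
$K$-convexity, isotropic constants, stochastic localization or the
Bourgain--Milman inequality, and it does not assume the Grassmannian
case.
\end{abstract}

\section{Introduction}

The Blaschke--Santal\'o inequality, Petty's projection inequality and
Busemann's intersection inequality each compare a body with the ball of
the same volume. In their origin-symmetric forms, all three concern
endpoint cases of Lutwak's affine and dual affine quermassintegrals,
\[
\Phi_{[k]}(L)=\Big(\int_{G_{n,k}}|P_FL|^{-n}\,dF\Big)^{-\frac1{kn}},
\qquad
\Psi_{[k]}(L)=\Big(\int_{G_{n,k}}|L\cap F|^{n}\,dF\Big)^{\frac1{kn}}.
\]
Here $P_F$ is orthogonal projection and $dF$ is the Haar probability
measure on the Grassmannian. Grinberg \cite{Gr}, following Furstenberg
and Tzkoni \cite{FT}, showed that both quantities are
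$SL_n$-invariant. At fixed volume, balls maximize $\Psi_{[k]}$ by work
of Busemann--Straus \cite{BS} and Grinberg \cite{Gr}. Lutwak
conjectured that they minimize $\Phi_{[k]}$ among convex bodies. This
was proved up to a constant by Paouris and Pivovarov \cite{PP}, and in
sharp form by E.~Milman and Yehudayoff \cite{MY}. Approximate reverse
inequalities were found by Dafnis and Paouris \cite{DP}.

\subsection*{Earlier work on flag manifolds}

Dann, Paouris and Pivovarov \cite{DPP} carried this theory over to
flags. They derive invariance from the Jacobian formula of \cite{FT},
and the sharp bound for sections from the Busemann--Straus--Grinberg
inequality. Their other bounds rest on three substantial theorems: the
Bourgain--Milman inequality \cite{BM}, the reverse Urysohn inequality
coming from the $\ell$-position and Pisier's $K$-convexity estimate
(see \cite{Pi}), and Klartag's perturbation theorem for the isotropic
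constant \cite{Kl}.

Later work offers other inputs. The theorem of \cite{MY} can be
iterated along a flag. Klartag's theorem can be replaced by the slicing
theorem of Klartag and Lehec, for which Kipp and E.~Milman \cite{KM}
have a short proof; this leaves the other two theorems in place.
Paouris and Pathak \cite{PaPa} obtained reverse inequalities of the
optimal order $\sqrt{\log(en/k)}$ for all ordinary quermassintegrals in
a single position (see also Bizeul \cite{Bi} for the mean width), and
Jensen's inequality transfers these to flags. Their proof goes through
stochastic localization and metric entropy. Our aim is to prove the
main results of \cite{DPP} without any of these inputs.

\subsection{Main results}

Fix $\rr=(i_1,\ldots,i_r)$ with $0=i_0<i_1<\cdots<i_r<i_{r+1}=n$ and
$r\geq1$. Let $F^n_\rr$ be the manifold of flags
$\xi=(F_1\subset\cdots\subset F_r)$ in $\R^n$ with $\dim F_j=i_j$, and
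let $d\xi$ be its Haar probability measure. Throughout,
\[
k=i_r,\qquad p_j=i_{j+1}-i_{j-1}\quad(1\le j\le r).
\]
Telescoping gives
\begin{equation}\label{sums}
\sum_j i_jp_j=nk,\qquad \sum_jp_j=n+k-i_1\le 2n.
\end{equation}
For a compact set $L\subset\R^n$, the $\rr$-flag quermassintegral and
its dual are
\[
\Phi_\rr(L)=\Big(\int_{F^n_\rr}\prod_j|P_{F_j}L|^{-p_j}d\xi\Big)^{-\frac1{nk}},
\qquad
\Psi_\rr(L)=\Big(\int_{F^n_\rr}\prod_j|L\cap F_j|^{p_j}d\xi\Big)^{\frac1{nk}}.
\]
Both are increasing under inclusion and homogeneous of degree one. We
write $\omega_n=|B_2^n|$ and $r_L=(|L|/\omega_n)^{1/n}$. Symmetric means
origin-symmetric, and $c,C$ are positive universal constants.

\begin{theorem}\label{thm:inv}
Let $L\subset\R^n$ be compact. Then $\Phi_\rr(AL)=\Phi_\rr(L)$ for
every volume-preserving affine map $A$, and $\Psi_\rr(TL)=\Psi_\rr(L)$
for every volume-preserving linear map $T$.
\end{theorem}

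\begin{theorem}\label{thm:ineq}
Every compact set $L\subset\R^n$ satisfies
\begin{equation}\label{main1}
\Psi_\rr(L)\le\Psi_\rr(r_LB_2^n).
\end{equation}
Every symmetric convex body $L$ satisfies
\begin{equation}\label{main2}
\Psi_\rr(L)\ge\frac{c}{\log(6n/k)}\,\Psi_\rr(r_LB_2^n).
\end{equation}
Every convex body $L$ satisfies
\begin{equation}\label{main3}
\Phi_\rr(r_LB_2^n)\le\Phi_\rr(L)\le C\log(6n/k)\,\Phi_\rr(r_LB_2^n).
\end{equation}
\end{theorem}

Since $\log(6n/k)\le C\min\{\sqrt{n/k},\log n\}$, these statements
contain Theorems 1.1 and 1.2 of \cite{DPP}. The two terms of the
minimum, which have separate proofs there, come here from one argument.
What we offer as new is the proof. The improvements in the bounds can
also be deduced from \cite{MY} and \cite{PaPa}, and the latter gives a
smaller power of the logarithm.

Besides the Brunn--Minkowski inequality, Hermite expansions and the
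maximum principle, we use four classical facts.
\begin{enumerate}
\item[(P)] Marginals of log-concave functions are log-concave
(Pr\'ekopa \cite{Pr}).
\item[(R)] For compact $A_1,\ldots,A_p\subset\R$ and nonzero
$x_1,\ldots,x_p\in\R^k$, the integral
$\int_{\R^k}\prod_m{\bf 1}_{A_m}(\langle y,x_m\rangle)\,dy$ does not
decrease when every $A_m$ is replaced by the centered interval of the
same measure (Brascamp--Lieb--Luttinger \cite{BLL}).
\item[(S)] A compact set $L$ of positive volume has a sequence of
iterated Steiner symmetrals converging to $r_LB_2^n$ in the Hausdorff
metric (see, e.g., \cite{Vo}).
\item[(D)] A convex body $L\subset\R^n$ satisfies $|L-L|\le4^n|L|$
(Rogers--Shephard \cite{RS}).
\end{enumerate}

\section{Affine invariance}

We work in the usual coordinates on the open Bruhat cell of $F^n_\rr$.
Let $\N$ be the affine space of $n\times k$ matrices $X$ with the
following property: for $i_{j-1}<b\le i_j$, the first $i_j$ entries of
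column $b$ agree with those of $e_b$. The other entries are free, and
$dX$ is Lebesgue measure in them. Thus $X$ is block lower triangular
with identity diagonal blocks. Its first row is $(1,0,\ldots,0)$ and
its last row is free. Let $X_j:\R^{i_j}\to\R^n$ be given by the first
$i_j$ columns, and let $X_j^{-1}L\subset\R^{i_j}$ be the preimage of $L$.

The next proposition takes the place of the Jacobian formula of
\cite{FT}.

\begin{proposition}\label{prop:chart}
There is $\kappa=\kappa(n,\rr)>0$ such that, for every compact $L$,
\begin{align}
\Psi_\rr(L)^{nk}&=\kappa\int_\N\prod_j|X_j^{-1}L|^{p_j}\,dX,\label{chart1}\\
\Phi_\rr(L)^{-nk}&=\kappa\int_\N\prod_j|X_j^{t}L|^{-p_j}\,dX.\label{chart2}
\end{align}
\end{proposition}

\begin{proof}
The columns of a standard Gaussian $n\times k$ matrix $A$ generate a
Haar distributed flag. By block Gaussian elimination, almost surely
$A=XB$ for a unique $X\in\N$ and a unique invertible block upper
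triangular $k\times k$ matrix $B$. The flag is then
$F_j=X_j\R^{i_j}$. In block notation, $A_{ab}=B_{ab}+\cdots$ for
$a\le b$ and $A_{ab}=X_{ab}B_{bb}+\cdots$ for $a>b$, where the omitted
terms are $X_{al}B_{lb}$ with $l<\min(a,b)$. The change of variables is
therefore triangular, and $X$ has density proportional to
\[
\int e^{-\|XB\|_{HS}^2/2}\prod_j|\det B_{jj}|^{n-i_j}\,dB.
\]
Put $D_j=\det(X_j^tX_j)^{1/2}$ and $D_0=1$. Write $X=QR$, where $Q$ has
orthonormal columns and $R$ is upper triangular with positive diagonal.
The leading minor of $R$ of order $i_j$ is $D_j$. Substituting $B'=RB$
shows that the density is a constant multiple of
\[
\prod_jD_j^{-(i_j-i_{j-1})}\Big(\frac{D_{j-1}}{D_j}\Big)^{n-i_j}
=\prod_jD_j^{-p_j}.
\]
Since $|L\cap F_j|=D_j|X_j^{-1}L|$ and $|P_{F_j}L|=D_j^{-1}|X_j^tL|$,
the factors $D_j$ cancel in both integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
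The shear $S=I+\tau e_ne_1^t$ acts on $\N$ by adding $\tau$ to the free
entry in position $(n,1)$, so it preserves $dX$. We have
$X_j^{-1}(S^{-1}L)=(SX)_j^{-1}L$ and $X_j^t(S^tL)=(SX)_j^tL$. Hence
$\Psi_\rr$ is invariant under $S^{-1}$ and $\Phi_\rr$ under $S^t$. Both
are $O_n$-invariant by definition. Conjugating by permutation matrices
gives all elementary shears, and together with $O_n$ these generate the
volume-preserving linear maps. Finally, translations do not change the
volumes of projections.
\end{proof}

\section{Inequalities}

It is convenient to normalize by the ball:
\[
\phi(L)=\Phi_\rr(L)/\Phi_\rr(B_2^n),\qquad
\psi(L)=\Psi_\rr(L)/\Psi_\rr(B_2^n).
\]

\subsection{Sharp inequalities}

For sections we integrate first over the last row of $X$, and for
projections over its first column. The first argument is in the spirit
of Christ's use of (R) for the $k$-plane transform \cite{Ch}. The second
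is the convexity argument behind the Projection Rolodex of \cite{MY},
which in these coordinates handles the whole flag at once.

\begin{proposition}\label{prop:sharp}
If $L$ is compact, then $\psi(L)\le r_L$. If $L$ is a convex body, then
$\phi(L)\ge r_L$.
\end{proposition}

\begin{proof}
By adjoining a small ball if necessary, we may assume $|L|>0$. In view
of (S), monotonicity and homogeneity, it suffices to show that Steiner
symmetrization does not decrease the integral \eqref{chart1}, nor
\eqref{chart2} when $L$ is convex. By rotation invariance we may choose
the direction.

\emph{Sections.} We use the direction $e_n$. Let $y\in\R^k$ be the last
row of $X$, and let $X'$ consist of the other rows. As the $p_j$ are
positive integers,
\[
\prod_j|X_j^{-1}L|^{p_j}
=\int\prod_{m=1}^{p}{\bf 1}_L\big(X'x_m,\langle y,x_m\rangle\big)\,dx_1\cdots dx_p,
\]
where $p=\sum_jp_j$ and, for each $j$, exactly $p_j$ of the variables
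range over $\R^{i_j}\subset\R^k$. Integrate in $y$ first and apply (R)
to the fibers of $L$ over the points $X'x_m$. This replaces $L$ by its
symmetral.

\emph{Projections.} We use the direction $e_1$. Let $L'\subset\R^{n-1}$
be the projection of $L$ along $e_1$. Let $m(x)$ and $\ell(x)$ be the
midpoint and half-length of the fiber over $x\in L'$. The functions
$\ell\pm m$ are concave, so the sets
\[
L_\tau=\{(a,x):x\in L',\ |a-\tau m(x)|\le\ell(x)\},\qquad|\tau|\le1,
\]
are convex. Here $L_1=L$, and $L_0$ is the symmetral.

The first column of $X$ is $(1,y)$, where $y$ ranges over a coordinate
subspace of $\R^{n-1}$. Fix the other columns. Their first entries
vanish, so $X_j^t(a,x)=(a+\langle y,x\rangle,W_jx)$ with $W_j$ linear
and independent of $y$. The fiber of the convex set $X_j^tL_\tau$ over
$z\in W_jL'$ has length
\[
\sup_{x,x'\in L'\cap W_j^{-1}z}
\big[\ell(x)+\ell(x')+\tau(m(x)-m(x'))+\langle y,x-x'\rangle\big].
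\]
This is an even convex function of $(y,\tau)$. Integrating in $z$, so is
$v_j(y,\tau)=|X_j^tL_\tau|$.

Because $v^{-p}=\int_0^\infty{\bf 1}_{\{v\le a\}}\,pa^{-p-1}da$, the
product $\prod_jv_j^{-p_j}$ is a positive mixture of indicators of
symmetric convex sets $\mathcal C$ in the variables $(y,\tau)$. The
slices of such a set at $\tau=0$ and $\tau=1$ satisfy
$\mathcal C_0\supset\frac12(\mathcal C_1-\mathcal C_1)$, so
$|\mathcal C_0|\ge|\mathcal C_1|$ by Brunn--Minkowski. Thus
\[
\int\prod_jv_j(y,0)^{-p_j}dy\ge\int\prod_jv_j(y,1)^{-p_j}dy,
\]
and it remains to integrate over the other columns.
\end{proof}

Let $h_K$ and $K^\circ$ denote the support function and the polar of a
symmetric convex body $K$. For $\rr=(1)$, polar coordinates give
$\phi(K)=1/r_{K^\circ}$. So Proposition \ref{prop:sharp} includes the
Blaschke--Santal\'o inequality
\begin{equation}\label{santalo}
r_Kr_{K^\circ}\le1,
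\end{equation}
which in dimension one is an identity.

\subsection{Reverse inequalities}

Let $Z$ be a standard Gaussian vector in $\R^n$, with law $\gamma_n$.
For a symmetric convex body $K$ put
\[
s(K)=\tfrac1{12}\,(n!\,|K^\circ|)^{-1/n},
\qquad\text{so that}\qquad s(TK)=|\det T|^{1/n}s(K).
\]
We shall find a linear image of a given body with small $s$ and large
Gaussian measure, and then pass from Gaussian measure to flags.

The main step bounds $|K^\circ|$ from below by the Jacobian of a
gradient map. This way of measuring volume comes from Klartag
\cite{Kl}; see also \cite{GPV}. Complex values of a semigroup parameter
are a device from Pisier's work on $K$-convexity \cite{Pi82,Pi}. Here
we apply that device to a determinant rather than to a norm, which
gives a volume estimate directly.

\begin{lemma}\label{lem:det}
Let $K\subset\R^n$ be a symmetric convex body, let $\eps>0$, and let
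$f\in C^2(\R^n)$ satisfy
\[
0\preceq\nabla^2f\preceq I,\qquad \E\nabla^2f(Z)\succeq\eps I,\qquad
\E h_K(\nabla f(Z))\le2\eps n.
\]
Then $s(K)\le\log(e/\eps)$.
\end{lemma}

\begin{proof}
Put $M=\nabla^2f$ and $\lambda=\log(e/\eps)$. The hypotheses force
$\eps\le1$, so $\lambda\ge1$. Expand $M=\sum_{d\ge0}M^{(d)}$ entrywise
in Hermite polynomials, with $M^{(d)}$ the component of degree $d$. For
complex $|z|<1$ define
\[
M_z=\sum_{d\ge0}z^dM^{(d)},\qquad u(z)=\frac1n\,\E\log|\det M_z(Z)|.
\]
For $R<1$ the sum $\sum_dR^d\|M^{(d)}(Z)\|_{HS}$ is integrable. Hence
$\log|\det M_z(Z)|$ is almost surely subharmonic in $z$, with an
integrable upper bound on $|z|\le R$. By Fatou and Fubini, $u$ is
subharmonic. Since $M_0=\E M(Z)$, we have $u(0)\ge1-\lambda$. By
orthogonality, $\E\|M_z(Z)\|_{HS}^2\le\E\|M(Z)\|_{HS}^2\le n$. The
inequality $|\det A|^{2/n}\le\|A\|_{HS}^2/n$ and Jensen's inequality
then give $u\le0$.

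Let $\delta=1/(3\lambda)$ and
$\Sigma=(-1,-\delta]\cup[\delta,1)$. We claim that
\begin{equation}\label{claim}
u(\rho)>-\lambda\quad\text{for some }\rho\in\Sigma.
\end{equation}
With the principal square root, the function
\[
b(z)=\re\big(z^2+2\sqrt{\delta^2-z^2}\big)
\]
is harmonic in the unit disc minus $\Sigma$. The formula
$\re\sqrt w=\sqrt{(|w|+\re w)/2}$ shows that $b$ is continuous on the
closed disc and that $\re\sqrt{\delta^2-z^2}\ge|\im z|$. So on the unit
circle $b\ge1-2|\im z|^2+2|\im z|\ge1$. Also $b\ge0$ on $\Sigma$, and
$b(0)=2\delta$. If \eqref{claim} failed, $u+\lambda(1-b)$ would have
nonpositive upper limit at every boundary point of the slit disc. But
its value at $0$ is at least $1-2\delta\lambda=1/3$, contrary to the
maximum principle. This proves \eqref{claim}. As
$M_{-\rho}(x)=M_\rho(-x)$, we may take $\rho\ge\delta$.

Now set $Y(x)=\E\nabla f(\rho x+\sqrt{1-\rho^2}\,Z)$. Its derivative is
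\[
DY(x)=\rho\,\E M(\rho x+\sqrt{1-\rho^2}\,Z),
\]
which equals $\rho M_\rho(x)$ almost everywhere by Mehler's formula.
This matrix is positive definite for every $x$, because $M\succeq0$,
$\E M(Z)\succ0$ and Gaussian densities are positive. Hence $Y$ is
injective. By convexity, $\E h_K(Y(Z))\le\E h_K(\nabla f(Z))\le2\eps n$.
Changing variables, and then applying Jensen's inequality with respect
to $\gamma_n$, we obtain
\begin{align*}
(2\eps)^nn!\,|K^\circ|=\int e^{-h_K(y)/(2\eps)}dy
&\ge\int e^{-h_K(Y(x))/(2\eps)}\det DY(x)\,dx\\
&\ge(2\pi e)^{n/2}e^{-n}\rho^ne^{nu(\rho)}.
\end{align*}
Since $e^{u(\rho)}>\eps/e$ and $\sqrt{2\pi e}/(2e^2)>1/4$, it follows
that $(n!\,|K^\circ|)^{1/n}\ge\rho/4\ge1/(12\lambda)$.
\end{proof}

The hypotheses of the lemma arise as first-order conditions in a
minimization problem. The problem is a variant of the one defining
Bobkov's maximal Gaussian measure position \cite{Bo}, in which we
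average over translates and let the volume vary. The vector
$\nabla f_K$ below is a Gaussian-weighted integral of the outer normals
of $K$. Such vectors are also used in \cite{PaPa} to reach the polar
body.

\begin{proposition}\label{prop:position}
For every symmetric convex body $L\subset\R^n$ and every $t\ge1$, there
is $T\in GL_n$ with $s(TL)=t$ and $\gamma_n(TL)\ge\exp(-6ne^{-t})$.
\end{proposition}

\begin{proof}
For a symmetric convex body $K$ let
\[
f_K(x)=-\log\gamma_n(K-x),\qquad\Lambda(K)=\E f_K(Z).
\]
The function $f=f_K$ is smooth, even and nonnegative, and it is convex
by (P). In particular, $\Lambda(K)\ge f(0)=-\log\gamma_n(K)$. Let
$\mu_x$ be the probability measure on $K$ with density proportional to
$e^{-|y-x|^2/2}$. Differentiation shows that $\mu_x$ has mean
$x-\nabla f(x)$ and covariance $I-\nabla^2f(x)$. Thus
$0\preceq\nabla^2f\preceq I$.

\emph{First variation.} For an $n\times n$ matrix $H$, the substitution
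$y\mapsto e^{\tau H}y$ gives
\begin{align*}
-\partial_\tau\big|_{0}f_{e^{\tau H}K}(x)
&=\tr H-\int\langle Hy,y-x\rangle\,d\mu_x(y)\\
&=\tr(H\nabla^2f(x))+\langle H(x-\nabla f(x)),\nabla f(x)\rangle.
\end{align*}
The first line, applied to $e^{\tau H}K$, shows that the derivative is
$O(1+|x|)$ uniformly for small $\tau$. We may therefore differentiate
under the expectation, and Gaussian integration by parts yields
\begin{equation}\label{variation}
-\partial_\tau\big|_0\Lambda(e^{\tau H}K)=\tr(HS_K),\qquad
S_K=\E\big[2\nabla^2f-\nabla f\otimes\nabla f\big](Z).
\end{equation}
For $y\in K$ and $\tau>0$ we have $e^\tau K\supset K+\tau y$, so
$f_{e^\tau K}(x)\le f(x-\tau y)$. Differentiating at $0$ and maximizing
over $y$ gives $h_K(\nabla f(x))\le-\partial_\tau|_0f_{e^\tau K}(x)$.
Hence
\begin{equation}\label{support}
\E h_K(\nabla f(Z))\le\tr S_K.
\end{equation}

\emph{Choice of $T$.} We minimize
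\[
J(T)=\Lambda(TL)-6ne^{-s(TL)}\qquad\text{over }\{T\in GL_n:s(TL)\ge t\}.
\]
If $K\supset2RB_2^n$, then $f_K(x)\le-\log\gamma_n(RB_2^n)$ for
$|x|\le R$, while $f_K(x)\le f_K(0)+|x|^2/2$ for all $x$. So
$\Lambda(K)=O(e^{-R^2/4})$ as $R\to\infty$, with $n$ fixed. It follows
that $J$ is negative at large multiples of the identity.

On a sublevel set $\{J\le-\eta\}$ with $\eta>0$, the quantity $s(TL)$
is bounded, and hence so is $|\det T|$. There we also have
$\gamma_n(TL)\ge e^{-6n}$. Thus $TL$ cannot lie in a very thin slab, and
the least singular value of $T$ is bounded away from zero. The sublevel
set is therefore compact, and $J$ attains a negative minimum at some
$T$.

Put $K=TL$ and $s=s(K)$, and suppose that $s>t$. Then
$\partial_\tau|_0J(e^{\tau H}T)=0$ for all $H$, which by
\eqref{variation} means that
\[
S_K=2\eps I,\qquad\eps=3se^{-s}.
\]
Consequently $\E\nabla^2f_K(Z)\succeq\eps I$, and \eqref{support} gives
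$\E h_K(\nabla f_K(Z))\le2\eps n$. Lemma \ref{lem:det} now says that
$s\le s+1-\log(3s)$, which is false because $3s>e$. So $s=t$, and
$-\log\gamma_n(K)\le\Lambda(K)<6ne^{-t}$.
\end{proof}

One Gaussian estimate, at the top dimension $k$, controls the whole
flag.

\begin{proposition}\label{prop:flag}
If $K\subset\R^n$ is a symmetric convex body with
$\gamma_n(K)\ge e^{-k}$, then $\psi(K)\ge c\sqrt n$.
\end{proposition}

\begin{proof}
Let $K_0=\sqrt{2k/n}\,K$. For a subspace $F$ put
$g(F)=\gamma_F(K_0\cap F)$, where $\gamma_F$ is the standard Gaussian
measure on $F$. If $E\subset F$, the function
$z\mapsto\gamma_E((K_0-z)\cap E)$ on $F\cap E^\perp$ is even, and
log-concave by (P). It is largest at $0$, so $g(F)\le g(E)$ by Fubini.

Let $F\in G_{n,k}$ be Haar distributed and independent of $Z$. The
vector $P_FZ$ is rotation invariant, and its length is the product of
the independent variables $|Z|$ and $|P_FZ|/|Z|$. So it has the law of
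$\beta Z$, where $\beta\ge0$ is independent of $Z$ and $\E\beta^2=k/n$.
By Markov's inequality,
\begin{equation}\label{average}
\int_{G_{n,k}}g(F)\,dF=\mathbb P(\beta Z\in K_0)
\ge\mathbb P(\beta^2\le2k/n)\,\gamma_n(K)\ge\tfrac12e^{-k}.
\end{equation}
From $\gamma_i(\sqrt kB_2^i)\le1$ we get
$(2\pi)^{i/2}\ge\omega_ik^{i/2}e^{-k/2}$. Hence, along any flag,
\[
|K_0\cap F_j|\ge(2\pi)^{i_j/2}g(F_j)\ge\omega_{i_j}k^{i_j/2}e^{-k/2}g(F_r).
\]
Since $e^{-k/2}g\le1$, it follows from \eqref{sums}, Jensen's
inequality and \eqref{average} that
\[
\psi(K_0)^{nk}\ge k^{nk/2}\int_{G_{n,k}}\big(e^{-k/2}g(F)\big)^{2n}dF
\ge k^{nk/2}\big(\tfrac12e^{-3k/2}\big)^{2n}.
\]
Thus $\psi(K_0)\ge\sqrt k/(4e^3)$, and the claim follows by
homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Proposition \ref{prop:sharp} gives \eqref{main1} and the lower bound in
\eqref{main3}.

Let $L$ be a symmetric convex body and $t=\log(6n/k)$. Proposition
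\ref{prop:position} provides $K=TL$ with $\gamma_n(K)\ge e^{-k}$ and
\[
r_{K^\circ}=\frac{(n!\,\omega_n)^{-1/n}}{12t}\ge\frac{c}{t\sqrt n}.
\]
By Theorem \ref{thm:inv} and homogeneity, the product
$\psi(L)r_{L^\circ}$ is $GL_n$-invariant. So Proposition
\ref{prop:flag} gives
\begin{equation}\label{key}
\psi(L)\,r_{L^\circ}=\psi(K)\,r_{K^\circ}\ge c/t.
\end{equation}
Together with \eqref{santalo}, this proves \eqref{main2}.

Finally, let $L$ be any convex body and $\Delta=L-L$. We pass from
sections to projections by polarity, as in \cite{DPP}. The bodies
$P_{F_j}\Delta$ and $\Delta^\circ\cap F_j$ are polar to each other in
$F_j$, so \eqref{santalo} gives
$|P_{F_j}\Delta|\,|\Delta^\circ\cap F_j|\le\omega_{i_j}^2$. Inserting
this in the definitions yields $\phi(\Delta)\psi(\Delta^\circ)\le1$. By
translation invariance, \eqref{key} applied to $\Delta^\circ$, and (D),
\[
\phi(L)\le\phi(\Delta)\le\frac1{\psi(\Delta^\circ)}
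\le Ct\,r_\Delta\le4Ct\,r_L.
\]
This is the upper bound in \eqref{main3}.
\end{proof}

\begin{remark}
The Bourgain--Milman inequality is a consequence of the argument.
Proposition \ref{prop:position} with $t=1$ gives
$|TL|\ge\gamma_n(TL)\ge e^{-6n/e}$ and $n!\,|(TL)^\circ|=12^{-n}$. Hence
$|L||L^\circ|\ge c^n/n!$ for every symmetric convex body $L$.
\end{remark}

\end{document}
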